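\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}
\title[Wild Factors]{Idempotent Ultrafilters and Wild Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $2^{\cc}$ non-isomorphic small wild factors that are both injective and hyperfinite, and as many that are injective but not hyperfinite. Both families come from equivariant projections on the bounded functions on the dyadic group. The first requires a special idempotent ultrafilter, which we build in ZFC, and a proof that a monotone crossed product of a commutative algebra by a countable group is the monotone sequential closure of its finite Fourier series.
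\end{abstract}
\maketitle

\section{Introduction}

Let $\cc$ denote the cardinality of the continuum. A C*-algebra is {\em monotone complete} if every bounded increasing net of self-adjoint elements has a least upper bound. Such an algebra is a {\em factor} if its center is trivial, and a factor is {\em wild} if it is not a von Neumann algebra. It is {\em small} if it has a unital complete isometry into $B(\ell^2)$. A C*-subalgebra is {\em $\sigma$-closed} if it contains the suprema of its bounded increasing sequences, and a set {\em $\sigma$-generates} the algebra if no proper $\sigma$-closed subalgebra contains it. We call a factor {\em hyperfinite} if it is $\sigma$-generated by a unital copy of the Fermion algebra $M_{2^{\infty}}$. This is the strong form of hyperfiniteness in \cite{SW2}. We construct $2^{\cc}$ non-isomorphic small wild factors that are both injective and hyperfinite. We also construct $2^{\cc}$ small injective wild factors that are not $\sigma$-generated by any countable set.

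Connes \cite{Co} proved that a von Neumann factor with separable predual is injective if and only if it is generated by an increasing sequence of finite dimensional subalgebras. The first wild factors are due to Dyer \cite{Dy} and Takenouchi \cite{Ta}. Injective ones arise as injective envelopes of simple C*-algebras \cite{H1}, and hyperfinite ones were studied by Wright \cite{Wr}. Hamana \cite{H4} showed that there are $2^{\cc}$ small wild factors, and Sait\^o and Wright \cite{SW1,SW2} showed that there are $2^{\cc}$ hyperfinite ones. In \cite[Section~1]{SW2} they discuss the conjecture that Connes' theorem extends to wild factors, and announce a small hyperfinite wild factor that is not injective. This leaves two questions. Can a wild factor have both properties? Does injectivity imply hyperfiniteness for small wild factors? As far as we know, neither has been answered. Our examples show that the answers are yes and no, respectively.

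We begin with a commutative problem. An idempotent ultrafilter on a group $G$ defines an equivariant projection on $\ell^{\infty}(G)$, and this extends to a completely positive projection on $B(\ell^2(G))$; see Paulsen \cite{Pa} for $G=\bb Z$. The range of the extension is injective, in accordance with Hamana's theory of $G$-injectivity \cite{H3}. There are two obstacles to making it hyperfinite. The range of the commutative projection need not be countably generated, and we overcome this by adapting Kunen's method of independent sets \cite{Ku}. Also, Fourier series need not converge monotonically. In \cite{SW2} the finite dimensional approximations of a monotone crossed product are shown to generate only the subalgebra generated by the normalizer of the diagonal. We prove that this subalgebra is always the whole crossed product.

Section~2 contains the construction of the ultrafilter, and Section~3 that of the factors. We refer to \cite{HS} for ultrafilters and to \cite{SW3} for monotone complete C*-algebras.

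\section{Projections with Countably Generated Range}

Let $G$ denote the group of finite subsets of $\bb N=\{0,1,2,\dots\}$ under symmetric difference, written $+$. We write $s<t$ if every element of $s$ is smaller than every element of $t$. In this case $s+t=s\cup t$. The {\em initial segments} of $t$ are the sets $t\cap[0,n)$.

Given an ultrafilter $q$ on $G$, we say that a statement holds for {\em $q$-most} $t$ if the set of $t$ for which it holds belongs to $q$. The sum of two ultrafilters is determined by
$$\lim_{t\to p+q}f(t)=\lim_{t\to p}\ \lim_{t'\to q}f(t+t'),\qquad f\in\ell^{\infty}(G).$$
This makes $\beta G$ a compact right topological semigroup. Every non-empty closed subsemigroup $S$ contains an idempotent. In fact it contains a {\em minimal} idempotent $e$, and for such an $e$ the set $e+S+e$ is a group with identity $e$ \cite[Chapters~1 and~2]{HS}.

Let $\bb S$ be the closed subsemigroup of those $q$ such that, for every $s\in G$, $q$-most $t$ are non-empty and satisfy $s<t$. For $q\in\bb S$ set
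$$\Phi_q(f)(s)=\lim_{t\to q}f(s+t),\qquad f\in\ell^{\infty}(G).$$
Each $\Phi_q$ is a unital *-endomorphism that commutes with translations, and $\Phi_{p+q}=\Phi_p\circ\Phi_q$. For fixed $f$, the map $q\mapsto\Phi_q(f)$ is continuous for the topology of pointwise convergence. Let $\cl C_n$ denote the algebra of functions of $s$ that depend only on $s\cap[0,n)$. Every $\Phi_q$ fixes $\cl C_n$ pointwise.

If $e\in\bb S$ is an idempotent, then $\Phi_e$ is a projection onto a C*-subalgebra $\cl C_e$ of $\ell^{\infty}(G)$. This algebra is monotone complete: the supremum or infimum of a bounded monotone net is obtained by applying $\Phi_e$ to its pointwise limit. We look for $e$ such that $\bigcup_n\cl C_n$ $\sigma$-generates $\cl C_e$.

\begin{defn} Let $A\subseteq G$ and $Z\subseteq\bb N$. A {\bf $Z$-segment} of $t\in G$ is a non-empty initial segment of $t$ whose largest element lies in $Z$. For $s\in G$, let $W(s)$ be the set of non-empty $t$ such that $\max t\in Z$ and
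$$\chi_A(s+t')=\chi_A(s)\quad\text{for every $Z$-segment $t'$ of $t$}.$$
We say that $q\in\bb S$ {\bf reads $A$ along $Z$} if $W(s)\in q$ for every $s\in G$.
\end{defn}

The ultrafilters that read $A$ along $Z$ form a closed set. They also form a semigroup, because $t\in W(s)$, $t'\in W(s+t)$ and $t<t'$ together imply that $t+t'\in W(s)$.

\begin{prop}\label{read} Let $e\in\bb S$ be an idempotent. Assume that whenever $\Phi_e(\chi_A)=\chi_A$, there is a set $Z$ such that $e$ reads $A$ along $Z$. Then $\bigcup_n\cl C_n$ $\sigma$-generates $\cl C_e$.
\end{prop}
\begin{proof} Let $\cl N$ be a $\sigma$-closed subalgebra of $\cl C_e$ containing every $\cl C_n$. Since $\cl C_e$ is a homomorphic image of $\ell^{\infty}(G)$, it is the closed span of its projections. So it is enough to show that $\chi_A\in\cl N$ whenever $\Phi_e(\chi_A)=\chi_A$. Choose $Z$ such that $e$ reads $A$ along $Z$.

Fix $s\in A$. Let $F$ be the set of $r\in G$ such that $s$ is an initial segment of $r$ and every $Z$-segment of $r$ that contains $s$ belongs to $A$. For $n$ larger than every element of $s$, the functions $r\mapsto\chi_F(r\cap[0,n))$ belong to $\cl C_n$ and decrease pointwise to $\chi_F$. Hence the projection $f_s=\Phi_e(\chi_F)$ belongs to $\cl N$.

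If $t\in W(s)$ and $s<t$, then $s+t\in F$. Thus $f_s(s)=1$. Next suppose that $f_s(r)=1$. For $e$-most $t$ we have $r+t\in F$, $r<t$ and $\max t\in Z$. For such $t$ the set $r+t$ is a $Z$-segment of itself containing $s$, and so $r+t\in A$. Therefore $\chi_A(r)=\Phi_e(\chi_A)(r)=1$, and $f_s\le\chi_A$.

It follows that $\chi_A$ is the pointwise supremum of the countable family $\{f_s:s\in A\}$. Taking finite joins, we see that $\chi_A\in\cl N$.
\end{proof}

\begin{remark} The proof would allow $Z$ to depend on $s$. In that form the hypothesis is satisfied by the ordered-union ultrafilters of Blass \cite{Bl}. These exist under the continuum hypothesis, but their existence cannot be proved in ZFC \cite{BH}. The construction below needs no extra axioms.
\end{remark}

We use Hausdorff's independent family. Identify $\bb N$ with the countable set of pairs $(m,\cl F)$, where $m\in\bb N$ and $\cl F$ is a family of subsets of $[0,m)$. Let $\pi:\bb N\to\bb N$ be the finite-to-one map $\pi(m,\cl F)=m$, and for $a\subseteq\bb N$ set
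$$Z_a=\{(m,\cl F):a\cap[0,m)\in\cl F\}.$$
Given a free ultrafilter $\cl U$ on $\bb N$, let
$$S_{\cl U}=\{q\in\bb S:\text{ for each $Y\in\cl U$, we have $\pi(t)\subseteq Y$ for $q$-most $t$}\}.$$
This is a closed subsemigroup of $\bb S$.

\begin{defn} Let $I\subseteq\cl P(\bb N)$ and $\xi\in\{0,1\}^I$. We say that $q\in\bb S$ has {\bf type $\xi$ on $I$} if, for each $a\in I$, $q$-most $t$ satisfy
$$t\cap Z_a=\begin{cases}\{\max t\}&\text{if }\xi(a)=1,\\ \emptyset&\text{if }\xi(a)=0.\end{cases}$$
A closed subsemigroup $S\subseteq\bb S$ is {\bf $I$-full} if every $\xi\in\{0,1\}^I$ is the type on $I$ of some element of $S$.
\end{defn}

The ultrafilters that have a type on $I$ form a closed set, on which the type is a continuous function. If $p$ has type $0$ and $q$ has type $\xi$, then $p+q$ has type $\xi$. An $I$-full semigroup is $I'$-full for every $I'\subseteq I$. By compactness, the intersection of a decreasing chain of $I$-full semigroups is $I$-full.

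\begin{lemma}\label{full} The semigroup $S_{\cl U}$ is $\cl P(\bb N)$-full.
\end{lemma}
\begin{proof} Fix $\xi$, a finite set $I\subseteq\cl P(\bb N)$ and $Y\in\cl U$. For all large $m\in Y$ the sets $a\cap[0,m)$, $a\in I$, are distinct. For such $m$ let
$$n=\big(m,\{a\cap[0,m):a\in I,\ \xi(a)=1\}\big).$$
Then $t=\{n\}$ satisfies $\pi(t)\subseteq Y$ and the conditions of type $\xi$ for all $a\in I$. Moreover, $n$ tends to infinity with $m$. So the sets that an element of $S_{\cl U}$ of type $\xi$ must contain have the finite intersection property.
\end{proof}

\begin{lemma}\label{constant} Let $S$ be $I$-full and let $f\in\{0,1\}^G$. There are a countable set $J\subseteq I$ and $h\in\{0,1\}^G$ such that every $\xi\in\{0,1\}^{I\setminus J}$ is the type on $I\setminus J$ of some $q_{\xi}\in S$ with $\Phi_{q_{\xi}}(f)=h$.
\end{lemma}
\begin{proof} Let $K_0$ be the compact set of elements of $S$ that have a type on $I$. Let $\tau$ be the type map from $K_0$ onto $V_0=\{0,1\}^I$, and enumerate $G$ as $s_1,s_2,\dots$.

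Suppose that $K_{n-1}\subseteq K_0$ is compact and that $\tau(K_{n-1})$ contains a non-empty cylinder $V_{n-1}$, obtained by fixing finitely many coordinates. Split $K_{n-1}$ into two compact sets according to the value of $\Phi_q(f)(s_n)$. Their images are closed and cover $V_{n-1}$, so one of the images contains a non-empty cylinder $V_n\subseteq V_{n-1}$. Let $K_n$ be the corresponding piece and $h(s_n)$ the corresponding value.

Let $J$ be the set of coordinates fixed by some $V_n$. Every $\xi\in\{0,1\}^{I\setminus J}$ extends to a point of $\bigcap_nV_n$. By compactness, this point is the type of an element of $\bigcap_nK_n$.
\end{proof}

The next lemma disposes of one subset of $G$ at the cost of countably many coordinates.

\begin{lemma}\label{step} Let $S$ be $I$-full, with $I$ uncountable, and let $A\subseteq G$. There are $I'\subseteq I$, with $I\setminus I'$ countable, and an $I'$-full semigroup $S'\subseteq S$ for which one of the following holds:
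\begin{itemize}
\item[(i)] there is a set $Z$ such that every $q\in S'$ reads $A$ along $Z$,
\item[(ii)] $\Phi_q(\chi_A)\ne\chi_A$ for every $q\in S'$.
\end{itemize}
\end{lemma}
\begin{proof} Apply Lemma~\ref{constant} to $f=\chi_A$ and set $I_1=I\setminus J$.

First assume that $h=f$, or that some $p\in S$ of type $0$ on $I_1$ satisfies $\Phi_p(h)=f$. In the latter case replace each $q_{\xi}$ by $p+q_{\xi}$. In both cases $q_{\xi}$ now has type $\xi$ on $I_1$ and $\Phi_{q_{\xi}}(f)=f$. Choose $a\in I_1$, and set $Z=Z_a$ and $I'=I_1\setminus\{a\}$. Let $S'$ be the closed semigroup of elements of $S$ that read $A$ along $Z$. If $\xi(a)=1$, then for $q_{\xi}$-most $t$ the only $Z$-segment of $t$ is $t$ itself. Since $\Phi_{q_{\xi}}(f)=f$, it follows that $q_{\xi}\in S'$. Hence $S'$ is $I'$-full, and (i) holds.

Otherwise $h\ne f$, and the compact set $\{p\in S:\Phi_p(h)=f\}$ contains no element of type $0$ on $I_1$. So there is a finite set $J'\subseteq I_1$ such that this compact set misses the closed semigroup
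$$S_1=\{p\in S:p\text{ has type $0$ on }J'\}.$$
The set $F=\{h\}\cup\{\Phi_p(h):p\in S_1\}$ is closed in $\{0,1\}^G$ and does not contain $f$. It is invariant under $\Phi_p$ for every $p\in S_1$. Therefore
$$S'=\{q\in S_1:\Phi_q(f)\in F\}$$
is a closed semigroup satisfying (ii). It contains $q_{\xi}$ whenever $\xi$ vanishes on $J'$, so it is $I'$-full for $I'=I_1\setminus J'$.
\end{proof}

\begin{thm}\label{ultra} For every free ultrafilter $\cl U$ on $\bb N$ there is an idempotent $e\in S_{\cl U}$ such that $\bigcup_n\cl C_n$ $\sigma$-generates $\cl C_e$.
\end{thm}
\begin{proof} List the subsets of $G$ as $A_{\alpha}$, $\alpha<\cc$. We define decreasing families $I_{\alpha}$ and $S_{\alpha}$, $\alpha<\cc$, such that $S_{\alpha}$ is $I_{\alpha}$-full. Start with $I_0=\cl P(\bb N)$ and $S_0=S_{\cl U}$. Obtain $I_{\alpha+1}$ and $S_{\alpha+1}$ by applying Lemma~\ref{step} to $A_{\alpha}$, and take intersections at limit ordinals. At most $|\alpha|+\aleph_0<\cc$ coordinates have been removed by stage $\alpha$. Thus $I_{\alpha}$ is uncountable and the recursion can continue.

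The intersection of all the $S_{\alpha}$ is a non-empty closed semigroup, so it contains an idempotent $e$. If $\Phi_e(\chi_{A_{\alpha}})=\chi_{A_{\alpha}}$, then alternative (ii) cannot hold for $S_{\alpha+1}$. Hence $e$ reads $A_{\alpha}$ along some set, and Proposition~\ref{read} applies.
\end{proof}

We close this section by recovering $\cl U$ from $\cl C_e$. Let $P_m$ be the characteristic function of $\{s:m\in\pi(s)\}$. Since $\pi$ is finite-to-one, $P_m$ lies in some $\cl C_n$. For $Y\subseteq\bb N$, let $P_Y$ be the supremum in $\cl C_e$ of the projections $P_m$, $m\in Y$.

\begin{prop}\label{recover} Let $e$ be any idempotent in $S_{\cl U}$. Then $\cl U=\{Y:P_Y=1\}$, and $\cl C_e$ has no normal states.
\end{prop}
\begin{proof} We have $P_Y=\Phi_e(\chi_{B})$, where $B=\{s:\pi(s)\cap Y\ne\emptyset\}$. If $Y\in\cl U$, then for each $s$ we have $s+t\in B$ for $e$-most $t$, so $P_Y=1$. If $Y\notin\cl U$, then $\pi(t)\cap Y=\emptyset$ for $e$-most $t$, so $P_Y=\chi_B\ne1$. In the second case the same formula shows that $P_{Y\setminus[0,n)}$ decreases pointwise to $0$.

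Suppose that $\phi$ is a normal state. Since $P_{[n,\infty)}=1$ for all $n$, we can choose $0=n_0<n_1<\cdots$ with $\phi(P_{[n_j,n_{j+1})})>1/2$ for all $j$. Either the union of these intervals for $j$ even, or their union for $j$ odd, is a set $Y\notin\cl U$. Then $\phi(P_{Y\setminus[0,n)})>1/2$ for all $n$, which contradicts normality.
\end{proof}

\section{Injective and Hyperfinite Factors}

Let $\{\delta_s\}$ be the standard basis of $\ell^2(G)$ and let $u_g\delta_s=\delta_{s+g}$. We regard $\ell^{\infty}(G)$ as the diagonal operators, and write $\Delta$ for the compression of $B(\ell^2(G))$ onto the diagonal. For $q\in\bb S$ set
$$\Psi_q(x)=\lim_{t\to q}u_txu_t,\qquad x\in B(\ell^2(G)),$$
where the limit is in the weak*-topology. This is a unital completely positive map that extends $\Phi_q$ and fixes every $u_g$. We have $\Psi_{p+q}=\Psi_p\circ\Psi_q$. Since $\Delta$ is weak*-continuous and commutes with conjugation by $u_t$, it commutes with $\Psi_q$.

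Now let $e\in\bb S$ be an idempotent and let $\cl M_e$ be the range of the projection $\Psi_e$. By the theorem of Choi and Effros \cite{CE}, $\cl M_e$ is an injective C*-algebra for the product $x\circ y=\Psi_e(xy)$, and its inclusion in $B(\ell^2(G))$ is a unital complete order embedding. In particular it is small. It is monotone complete, and the supremum of a bounded increasing net is obtained by applying $\Psi_e$ to the strong limit. Thus monotone limits in $\cl C_e$ are also monotone limits in $\cl M_e$.

The elements of $\cl C_e$ and the unitaries $u_g$ lie in the multiplicative domain of $\Psi_e$ \cite{Ch}. Hence multiplication by them in $\cl M_e$ is the usual multiplication of operators. Let
$$\cl A_n={\rm span}\{u_gf:g\subseteq[0,n),\ f\in\cl C_n\}\subseteq\cl M_e.$$
Then $\cl A_n$ is a unital copy of $M_{2^n}$, and the increasing union $\bigcup_n\cl A_n$ acts irreducibly on $\ell^2(G)$. A central element of $\cl M_e$ commutes with this union as an operator, so $\cl M_e$ is a factor.

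\begin{defn}\label{cp} Let $\cl M$ be a monotone complete C*-algebra. Let $\cl C$ be a commutative unital subalgebra that is closed under suprema of bounded increasing nets, with a faithful normal conditional expectation $E:\cl M\to\cl C$. Let $g\mapsto u_g$ be a unitary representation in $\cl M$ of a countable group $\Lambda$, and write $\hat x(g)=E(u_g^*x)$. We call $\cl M$ a {\bf monotone crossed product} of $\cl C$ by $\Lambda$ if $E(u_g)=0$ whenever $g$ is not the identity, and for all $x\in\cl M$ and $g\in\Lambda$,
$$E(u_gxu_g^*)=u_gE(x)u_g^*,\qquad E(x^*x)=\sum_{h\in\Lambda}|\hat x(h)|^2.$$
The sum denotes the supremum of the finite partial sums.
\end{defn}

The usual monotone crossed products \cite{Ta,H2,SW3} have these properties. So do our factors.

\begin{prop}\label{iscp} The factor $\cl M_e$ is a monotone crossed product of $\cl C_e$ by $G$.
\end{prop}
\begin{proof} Let $E$ be the restriction of $\Delta$ to $\cl M_e$. Because $\Delta$ commutes with $\Psi_e$, this is a conditional expectation onto $\cl C_e$. It is faithful and equivariant, and it annihilates $u_g$ for $g\ne\emptyset$. If $x_i$ increases strongly to $x$, then $E(\Psi_e(x))=\Phi_e(\Delta(x))$ is the supremum of the $E(x_i)$. So $E$ is normal.

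Finally, $\hat x(g)(s)=\langle x\delta_s,\delta_{s+g}\rangle$, so $\Delta(x^*x)$ is the pointwise sum of the functions $|\hat x(g)|^2$. Therefore $E(x^*\circ x)=\Phi_e(\Delta(x^*x))$ is their sum in $\cl M_e$.
\end{proof}

To pass from $\cl C_e$ to $\cl M_e$ we need one general result. Its proof is given at the end of the section.

\begin{thm}\label{gen} Let $\cl M$ be a monotone crossed product of a commutative algebra $\cl C$ by a countable group $\Lambda$. Then $\cl C$ and the unitaries $u_g$, $g\in\Lambda$, $\sigma$-generate $\cl M$.
\end{thm}

We distinguish our factors by a counting argument, in the spirit of the invariants in \cite{H4,SW1}.

\begin{lemma}\label{count} For each free ultrafilter $\cl U$ on $\bb N$, let $e(\cl U)$ be an idempotent in $S_{\cl U}$. Then the factors $\cl M_{e(\cl U)}$ are wild, and they fall into $2^{\cc}$ isomorphism classes.
\end{lemma}
\begin{proof} A normal state on $\cl M_e$ would restrict to a normal state on $\cl C_e$. So these factors are wild by Proposition~\ref{recover}.

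Fix one of them, $\cl M$. If $\theta:\cl M_{e(\cl U)}\to\cl M$ is a *-isomorphism, then by the same proposition
$$\cl U=\Big\{Y\subseteq\bb N:\bigvee_{m\in Y}\theta(P_m)=1\Big\}.$$
Thus $\cl U$ is determined by a sequence in $\cl M$. Since $\cl M$ has cardinality $\cc$, there are only $\cc$ such sequences. So each isomorphism class accounts for at most $\cc$ of the $2^{\cc}$ free ultrafilters on $\bb N$.
\end{proof}

\begin{thm}\label{main} There are $2^{\cc}$ non-isomorphic small wild factors, each of which is both injective and hyperfinite.
\end{thm}
\begin{proof} For each $\cl U$ choose $e\in S_{\cl U}$ as in Theorem~\ref{ultra}. Let $\cl N$ be a $\sigma$-closed subalgebra of $\cl M_e$ that contains every $\cl A_n$. Then $\cl N\cap\cl C_e$ is $\sigma$-closed in $\cl C_e$ and contains every $\cl C_n$, so $\cl C_e\subseteq\cl N$. Also $\cl N$ contains every $u_g$. By Proposition~\ref{iscp} and Theorem~\ref{gen}, $\cl N=\cl M_e$. Hence $\cl M_e$ is hyperfinite, and Lemma~\ref{count} completes the proof.
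\end{proof}

The number $2^{\cc}$ is the largest possible, since a small algebra is determined by an operator system in $B(\ell^2)$. By a theorem of Wright, recalled in \cite[Section~1]{SW2}, every small wild factor is of type III.

Minimal idempotents behave in the opposite way.

\begin{thm}\label{second} There are $2^{\cc}$ non-isomorphic small injective wild factors, none of which is $\sigma$-generated by a countable set. In particular, none of them is hyperfinite.
\end{thm}
\begin{proof} Let $e$ be a minimal idempotent of $S_{\cl U}$. The group $e+S_{\cl U}+e$ acts on $\cl M_e$ through the maps $\Psi_q$. These are unital complete order automorphisms, and hence *-automorphisms.

For $a\subseteq\bb N$ consider the character $\gamma_a(t)=(-1)^{|t\cap Z_a|}$ of $G$. We have $\Psi_q(\gamma_a)=\gamma_a(q)\gamma_a$, where $\gamma_a(q)=\lim_{t\to q}\gamma_a(t)$. The map $q\mapsto\gamma_a(q)$ is a homomorphism into $\{1,-1\}$. So $\gamma_a(e)=1$ and $\gamma_a\in\cl M_e$. By Lemma~\ref{full}, each $\xi\in\{0,1\}^{\cl P(\bb N)}$ is the type of some $q\in S_{\cl U}$, and then
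$$\Psi_{e+q+e}(\gamma_a)=(-1)^{\xi(a)}\gamma_a\quad\text{for all }a\subseteq\bb N.$$
Thus $\cl M_e$ has $2^{\cc}$ distinct automorphisms.

The set on which two automorphisms agree is a $\sigma$-closed subalgebra. So an algebra of cardinality $\cc$ that is $\sigma$-generated by a countable set has at most $\cc$ automorphisms. Hence $\cl M_e$ is not of this kind, and Lemma~\ref{count} applies as before.
\end{proof}

\begin{remark} Sait\^o and Wright \cite{SW2} consider a free action of a countable group, with a dense orbit, on an extremally disconnected space $S$ for which $C(S)$ has a countably generated projection lattice. They show that the monotone closed subalgebra of the crossed product generated by the normalizer of $C(S)$ is $\sigma$-generated by an increasing sequence of finite dimensional algebras. By Theorem~\ref{gen}, the same is true of the crossed product itself.
\end{remark}

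Our two families do not exhaust the idempotents in $\bb S$.

\begin{prob} For which idempotents $e\in\bb S$ is $\cl M_e$ hyperfinite? Is it enough that the maximal subgroup of $\bb S$ containing $e$ has cardinality at most $\cc$?
\end{prob}

It remains to prove Theorem~\ref{gen}. We use the following standard facts; see \cite{KP,H2,SW3}. If $\cl M$ is monotone complete, then so is $M_2(\cl M)$, and the maps $a\mapsto b^*ab$ preserve bounded monotone limits. The supremum of an increasing sequence of projections is a projection. If $0\le a\le1$, then $\sup_na^{1/n}$ is the {\em range projection} $r$ of $a$. It satisfies $ra=a$, and $aw=0$ implies $rw=0$.

Let $\cl N\subseteq\cl M$ be a $\sigma$-closed subalgebra containing $\cl C$ and every $u_g$. Then $M_2(\cl N)$ is $\sigma$-closed in $M_2(\cl M)$, since the entries of a matrix $a$ can be recovered by polarization from the elements $\zeta^*a\zeta$, $\zeta\in\bb C^2$. Fix $x\in\cl M$ and consider the columns
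$$v=\begin{pmatrix}1\\x\end{pmatrix},\qquad w=\begin{pmatrix}-x^*\\1\end{pmatrix}.$$
We shall show that the projection onto the graph of $x$ lies in $M_2(\cl N)$. The first step is to truncate each column of $x$ at its own rate. The resulting operator need not be bounded, but its graph is still an increasing limit of projections in $M_2(\cl N)$.

\begin{lemma}\label{graphs} There are projections $\Gamma_k\in M_2(\cl N)$, $k\ge1$, and a decreasing sequence $\rho_k$ in $\cl C$ with infimum $0$, such that
$$E\big(v^*(1-\Gamma_k)v\big)\le2^{-k}\qquad\text{and}\qquad E(w^*\Gamma_kw)\le\rho_k.$$
\end{lemma}
\begin{proof} For $z\in\cl M$, equivariance gives $E(u_gz^*)=u_g\hat z(g)^*u_g^*$. Applying Definition~\ref{cp} to $z^*$, we obtain
\begin{equation}\label{rows}
E(zz^*)=\sum_{g\in\Lambda}u_g|\hat z(g)|^2u_g^*.
\end{equation}
Choose finite sets $F_n$ increasing to $\Lambda$, and set $x_n=\sum_{g\in F_n}u_g\hat x(g)\in\cl N$. The coefficients of $x-x_n$ vanish on $F_n$ and agree with those of $x$ elsewhere. Hence both of the sequences
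$$\epsilon_n=E\big((x-x_n)^*(x-x_n)\big)=\sum_{g\notin F_n}|\hat x(g)|^2,\qquad
\rho_n=\sum_{g\notin F_n}u_g|\hat x(g)|^2u_g^*$$
decrease with infimum $0$.

Fix $k$. For $n\ge k$, let $Q_n\in\cl C$ be the range projection of $(2^{-k}-\epsilon_n)_+$. These projections increase, and
$$\epsilon_nQ_n\le2^{-k},\qquad\epsilon_n\ge2^{-k}(1-Q_n).$$
The second inequality shows that $\sup_nQ_n=1$. Put $p_k=Q_k$ and $p_n=Q_n-Q_{n-1}$ for $n>k$. For $m\ge k$ set
$$y_m=\sum_{n=k}^mx_np_n,\qquad V_m=\begin{pmatrix}Q_m\\y_m\end{pmatrix},\qquad
d_m=xQ_m-y_m=\sum_{n=k}^m(x-x_n)p_n.$$
We have $V_m^*V_m\in Q_m\cl NQ_m$ and $V_m^*V_m\ge Q_m$. Taking the inverse in this corner, let
$$R_m=V_m(V_m^*V_m)^{-1}V_m^*\in M_2(\cl N).$$
This is a projection with $R_mV_m=V_m$ and $R_m\le V_mV_m^*$. Since $V_m=V_{m+1}Q_m$, the $R_m$ increase. Let $\Gamma_k\in M_2(\cl N)$ be their supremum.

Now $(1-\Gamma_k)V_m=0$, and $vQ_m-V_m$ is the column with entries $0$ and $d_m$. Therefore
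$$Q_mE\big(v^*(1-\Gamma_k)v\big)\le E(d_m^*d_m)=\sum_{n=k}^m\epsilon_np_n\le2^{-k}.$$
Taking the supremum over $m$ gives the first estimate.

For the second, note that $w^*V_m=-d_m$, so that $w^*R_mw\le d_md_m^*$. The coefficient of $d_m$ at $g$ is $\hat x(g)$ times the sum of those $p_n$, $k\le n\le m$, for which $g\notin F_n$. It vanishes for $g\in F_k$, and its modulus is always at most $|\hat x(g)|$. By \eqref{rows}, $E(w^*R_mw)\le\rho_k$. The normality of $E$ gives $E(w^*\Gamma_kw)\le\rho_k$.
\end{proof}

We combine these projections by means of a decreasing sequence of inverses, a device familiar from Pedersen's work on monotone closures \cite{Pe}.

\begin{proof}[Proof of Theorem~\ref{gen}] Set
$$b_m=1+\sum_{k=1}^m(1-\Gamma_k),\qquad a=\inf_mb_m^{-1},$$
and let $r$ be the range projection of $a$. Both $a$ and $r$ lie in $M_2(\cl N)$.

We first show that $rv=v$. Let $z=(1-r)v$, so that $z^*z=z^*v$ and $az=0$. By Lemma~\ref{graphs}, $E(v^*b_mv)\le\|v\|^2+1$. Since $\cl C$ is commutative, the Cauchy--Schwarz inequality gives
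$$E(z^*z)^2\le E(z^*b_m^{-1}z)\,E(v^*b_mv)\le(\|v\|^2+1)\,E(z^*b_m^{-1}z).$$
The right-hand side decreases with infimum $(\|v\|^2+1)E(z^*az)=0$. As $E$ is faithful, $z=0$.

Next we show that $rw=0$. Fix $j,l\ge1$ and put $c_k=l^{-1}+(1-\Gamma_k)$. Then $b_{j+l}\ge\sum_{k=j+1}^{j+l}c_k$ and $c_k^{-1}\le l\Gamma_k+1$. The inverse is operator decreasing and operator convex, so
$$a\le b_{j+l}^{-1}\le\frac1{l^2}\sum_{k=j+1}^{j+l}c_k^{-1}\le\frac1l\sum_{k=j+1}^{j+l}\Gamma_k+\frac1l.$$
By Lemma~\ref{graphs}, $E(w^*aw)\le\rho_j+\|w\|^2/l$. Since $j$ and $l$ are arbitrary, $E(w^*aw)=0$. Hence $aw=0$, and so $rw=0$.

The projection $v(v^*v)^{-1}v^*$ also fixes $v$ and annihilates $w$. The matrix with columns $v$ and $w$ is invertible, being the identity plus a skew-adjoint element. It follows that $r=v(v^*v)^{-1}v^*$. The first column of $r$ therefore has entries
$$r_{11}=(1+x^*x)^{-1},\qquad r_{21}=x(1+x^*x)^{-1}.$$
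Both lie in the unital C*-algebra $\cl N$, and so $x=r_{21}r_{11}^{-1}\in\cl N$.
\end{proof}

\end{document}
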